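\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\tr}{{\rm tr}}

\title{A short proof of the blowup criterion for compressible Navier-Stokes flows without heat conduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Xin showed that, if $\mu>4\lambda$, a strong solution of the three-dimensional compressible Navier-Stokes equations without heat conduction can break down only when the density or the temperature becomes unbounded. We give a proof that consists of two linear Gronwall inequalities. Both come from weighting by a decreasing exponential of the pressure, which turns the viscous heating into a damping term. The proof allows vacuum, applies to all physical viscosities, and needs only upper bounds for the density and the pressure.

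\medskip
\noindent AMS: 35Q35, 35B44, 76N10
\end{abstract}

\section{Introduction}

The density $\rho$, velocity $u$ and temperature $\theta$ of a viscous polytropic gas in three dimensions obey
\begin{equation}\label{full}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\na P=\dv S,\\
c_v[(\rho\theta)_t+\dv(\rho\theta u)]-\kappa\Delta\theta+P\dv u=Q.
\end{cases}
\end{equation}
Here $P=R\rho\theta$ is the pressure, and $R,c_v>0$ and $\kappa\ge0$ are constants. With $\mathfrak D(u)=\frac12(\na u+(\na u)^{\tr})$, the viscous stress and the viscous heating are
\[
S=2\mu\mathfrak D(u)+\lambda(\dv u)I,\qquad Q=S:\na u=2\mu|\mathfrak D(u)|^2+\lambda(\dv u)^2 .
\]
The viscosities are constants in the physical range
\begin{equation}\label{visc}
\mu>0,\qquad 2\mu+3\lambda\ge0 .
\end{equation}

Local strong solutions with vacuum were constructed by Cho and Kim \cite{CK}. For $\kappa=0$, Xin \cite{X} and Xin and Yan \cite{XY} found classes of data whose smooth solutions cannot be global. One therefore asks which quantities must become infinite when a solution breaks down. Nash \cite{N} suggested that flows should continue as long as gross singularities, such as infinite density or temperature, do not appear.

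For $\kappa>0$, Sun, Wang and Zhang \cite{SWZ2} proved continuation under bounds on $\rho$, $\rho^{-1}$ and $\theta$ when $\lambda<7\mu$. Wen and Zhu \cite{WZ} needed only bounds on $\rho$ and $\theta$, for $\lambda<3\mu$. Feireisl, Wen and Zhu \cite{FWZ} removed the restriction on the viscosities.

For $\kappa=0$, Huang and Xin \cite{HX} proved that bounds on $\rho$ and $\theta$ suffice when $\mu>4\lambda$. Zhong \cite{Z1} adapted their method to magnetohydrodynamics with $\lambda<3\mu$, assuming that $P$ is bounded and $\mathfrak D(u)\in L^1_tL^\infty_x$. Two-dimensional criteria in terms of the density and the pressure are given in \cite{Z2,Z3,FJ}. Our aim is a shorter proof of the theorem of Huang and Xin.

From now on $\kappa=0$. Put $\gamma=1+R/c_v$ and $\dot f=D_tf=f_t+u\cdot\na f$. Then \eqref{full} becomes
\begin{equation}\label{ns}
\begin{cases}
\dot\rho+\rho\dv u=0,\\
\rho\dot u=\dv(S-PI),\\
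\dot P+\gamma P\dv u=(\gamma-1)Q.
\end{cases}
\end{equation}
The normalization in \cite{HX} is $\gamma=2$. We first study the Cauchy problem in $\R^3$ with
\begin{equation}\label{ic}
(\rho,u,P)|_{t=0}=(\rho_0,u_0,P_0),\qquad (\rho,u,P)\to(0,0,0)\ \text{ as }|x|\to\infty .
\end{equation}

\emph{Notations.} We write $\|\cdot\|_p$ for the $L^p$ norm in space, and set
\[
D^{k,p}=\{f\in L^1_{\rm loc}:\na^kf\in L^p\},\qquad D_0^1=\{f\in L^6:\na f\in L^2\}.
\]
Our conventions are $(\na u)_{ij}=\partial_ju_i$ and $(\dv S)_i=\partial_jS_{ij}$, with summation over repeated indices. An exponent $q\in(3,6]$ is fixed throughout.

\begin{definition}[Strong solutions]\label{def}
A triple $(\rho\ge0,u,P\ge0)$ is a strong solution on $[0,T]$ if it satisfies \eqref{ns}--\eqref{ic} almost everywhere and
\begin{gather*}
(\rho,P)\in C([0,T];L^1\cap H^1\cap W^{1,q}),\qquad
u\in C([0,T];D_0^1\cap D^{2,2})\cap L^2(0,T;D^{2,q}),\\
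u_t\in L^2(0,T;D_0^1),\qquad \sqrt\rho\,u_t\in L^\infty(0,T;L^2).
\end{gather*}
\end{definition}

The equations then give $(\rho_t,P_t)\in C([0,T];L^2)$. The further regularity of these derivatives listed in \cite{HX} will not be used.

\begin{theorem}\label{main}
Assume \eqref{visc}. Let $\rho_0,P_0\ge0$ and
\begin{equation}\label{data}
(\rho_0,P_0)\in L^1\cap H^1\cap W^{1,q},\qquad u_0\in D_0^1\cap D^{2,2},
\end{equation}
and suppose that for some $g\in L^2$
\begin{equation}\label{comp}
-\mu\Delta u_0-(\mu+\lambda)\na\dv u_0+\na P_0=\sqrt{\rho_0}\,g .
\end{equation}
If the maximal existence time $T^*$ of the strong solution is finite, then
\begin{equation}\label{critP}
\lim_{T\to T^*}\big(\|\rho\|_{L^\infty(0,T;L^\infty)}+\|P\|_{L^\infty(0,T;L^\infty)}\big)=\infty .
\end{equation}
In particular, since $P=R\rho\theta$,
\begin{equation}\label{critT}
\lim_{T\to T^*}\big(\|\rho\|_{L^\infty(0,T;L^\infty)}+\|\theta\|_{L^\infty(0,T;L^\infty)}\big)=\infty .
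\end{equation}
If $2\mu+3\lambda>0$, the density can be omitted from \eqref{critP}.
\end{theorem}

\begin{remark}
The main theorem of \cite{HX} is \eqref{critT} under the additional hypothesis $\mu>4\lambda$. We know of no earlier three-dimensional proof for $\kappa=0$ that covers the whole range \eqref{visc}.
\end{remark}

Huang and Xin also consider the following settings.
\begin{enumerate}
\item[(I)] $\Omega=\R^3$ with far field $(\tilde\rho,0,\tilde P)$, where $\tilde\rho,\tilde P\ge0$ are constants. In \eqref{data} and Definition \ref{def}, $(\rho,P)$ is replaced by $(\rho-\tilde\rho,P-\tilde P)$. We keep the $L^1$ condition only for $\rho$, and only when $\tilde\rho=0$.
\item[(II)] $\Omega$ is a bounded smooth domain and $u=0$ on $\partial\Omega$. Here $D_0^1$ is replaced by $H_0^1$.
\item[(III)] $\Omega=\mathbb T^3$ and $D_0^1$ is replaced by $H^1$. Here $\rho_0\not\equiv0$, as is necessary for the velocity to be unique.
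\end{enumerate}

\begin{theorem}\label{other}
Theorem \ref{main} remains true in each of the settings {\rm(I)--(III)}.
\end{theorem}

We now describe the method. The proof in \cite{HX} starts from the basic energy law and then bounds $\int\rho|u|^6dx$, which is where $\mu>4\lambda$ enters. It next bounds $\|\na u\|_2$ by means of the total energy equation and the effective viscous flux, and then $\|\sqrt\rho\dot u\|_2$. Finally it bounds $(\na\rho,\na P)$ by a logarithmic estimate of Beale-Kato-Majda type for $\|\na u\|_\infty$.

In that argument the heating $Q$ is a source term to be estimated. We use its sign instead. By the pressure equation, the weight $w=e^{-P/(\gamma-1)}$ satisfies
\begin{equation}\label{weight}
\dot w=-wQ+\frac{\gamma}{\gamma-1}\,Pw\dv u .
\end{equation}
If $P$ is bounded, then $w$ is comparable to $1$, and multiplying a quantity $f\ge0$ by $w$ produces the damping $wQf$ in its evolution equation. We do this twice.
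\begin{itemize}
\item For $f=Q$ the damping controls $\|\na u\|_4^4$, which is the only nonlinear error in the energy estimate for $\dot u$. That estimate then closes by itself, and the three estimates preceding it in \cite{HX} are not needed.
\item For $f=|\na\rho|^2+|\na P|^2$ the damping absorbs the stretching by $\mathfrak D(u)$ and the factor $S$ in $\na Q$. Hence no bound on $\|\na u\|_\infty$ is needed, and the proof of Theorem \ref{main} uses no logarithmic inequality.
\end{itemize}

The energy estimate for $\dot u$ and the use of the effective viscous flux go back to Hoff \cite{H}. The plan of bounding $\sqrt\rho\dot u$, then the gradients, and then restarting the solution is the usual one, followed also in \cite{HX}. Gaining a good term from a bounded weight is similar in spirit to Alinhac's ghost weight for wave equations \cite{A}. In setting (II) we borrow a decomposition and a linear elliptic estimate from \cite{SWZ1}.

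Section \ref{s2} contains the local theory and some standard identities. Theorems \ref{main} and \ref{other} are proved in Sections \ref{s3} and \ref{s4}.

\section{Preliminaries}\label{s2}

We use the local existence theorem of Cho and Kim \cite{CK} for $\kappa=0$, with the lower bound on the lifespan that its proof provides.

\begin{lemma}\label{local}
Let $\rho_0,P_0\ge0$ and $u_0$ satisfy \eqref{data}--\eqref{comp}. Then there is a unique strong solution on an interval $[0,T_1]$, where $T_1>0$ depends only on $\mu,\lambda,\gamma,q$ and an upper bound for
\[
\|(\rho_0,P_0)\|_{L^1\cap H^1\cap W^{1,q}}+\|\na u_0\|_{H^1}+\|g\|_2 .
\]
\end{lemma}

For a matrix $A$ put $\mathbb S(A)=\mu(A+A^{\tr})+\lambda A_{kk}I$, so that $S=\mathbb S(\na u)$. The linear map $\mathbb S$ is symmetric, and its eigenvalues $0$, $2\mu$ and $2\mu+3\lambda$ are nonnegative. Hence
\begin{equation}\label{alg}
|S|^2\le CQ\le C|\na u|^2,\qquad \partial Q=2S:\partial\na u
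\end{equation}
for any first order derivative $\partial$.

\begin{lemma}\label{ell}
For $v\in D_0^1$ and $2\le p\le6$,
\begin{gather}
\int\mathbb S(\na v):\na v\,dx\ge\mu\|\na v\|_2^2,\label{coer}\\
\|\na v\|_p\le C\|\mathbb S(\na v)\|_p,\qquad \|\na^2v\|_p\le C\|\dv\mathbb S(\na v)\|_p .\label{cz}
\end{gather}
\end{lemma}

\begin{proof}
The integral in \eqref{coer} equals $\mu\|\na v\|_2^2+(\mu+\lambda)\|\dv v\|_2^2$, and $\mu+\lambda>0$. The Lam\'e operator $v\mapsto-\dv\mathbb S(\na v)$ has symbol $\mu|\xi|^2I+(\mu+\lambda)\xi\otimes\xi$, which is invertible for $\xi\ne0$. Thus \eqref{cz} follows from Mikhlin's multiplier theorem.
\end{proof}

We shall use the rules
\begin{equation}\label{rules}
D_t\na f=\na\dot f-(\na u)^{\tr}\na f,\qquad D_t\na u=\na\dot u-(\na u)^2,
\end{equation}
and the transport formula
\begin{equation}\label{transport}
\frac d{dt}\int f\,dx=\int(\dot f+f\dv u)\,dx .
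\end{equation}
For a strong solution, $u$ is bounded and $\na u\in L^2(0,T;L^\infty)$, so the flow of $u$ is bi-Lipschitz. If $f$ and $\dot f$ belong to $L^1(0,T;L^p)$, then $f$ is absolutely continuous along almost every particle path. This justifies the chain rule for $D_t$ and the applications of \eqref{transport} below.

The last lemma is Hoff's identity \cite{H}, written in terms of the total stress $\Sigma=S-PI$. We include a proof that is valid in the class of Definition \ref{def}.

\begin{lemma}\label{hoff}
For a strong solution on $[0,T]$, the function $\int\rho|\dot u|^2dx$ agrees almost everywhere with an absolutely continuous function, and
\begin{equation}\label{hoffid}
\frac12\frac d{dt}\int\rho|\dot u|^2dx=-\int\big(\dot\Sigma+\Sigma\dv u-\Sigma(\na u)^{\tr}\big):\na\dot u\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Put $v=\dot u$, so that $\rho v=\dv\Sigma$. Definition \ref{def}, the equations and Sobolev's inequality give
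\[
v\in L^2(0,T;D_0^1),\qquad \Sigma_t\in L^2(0,T;L^2),\qquad \rho\in C^1([0,T];L^{3/2}).
\]
Let a superscript $+$ denote evaluation at time $t+h$. Since
\[
\rho^+|v^+|^2-\rho|v|^2=(\rho^+v^+-\rho v)\cdot(v^++v)-(\rho^+-\rho)\,v^+\cdot v,
\]
we have
\[
\int(\rho^+|v^+|^2-\rho|v|^2)\,dx=-\int(\Sigma^+-\Sigma):\na(v^++v)\,dx-\int(\rho^+-\rho)\,v^+\cdot v\,dx .
\]
Divide by $2h$ and let $h\to0$. The right side converges in $L^1_{\rm loc}(0,T)$ to a function in $L^1(0,T)$. Using $\rho_t=-\dv(\rho u)$ and $\rho v=\dv\Sigma$, we obtain
\[
\frac12\frac d{dt}\int\rho|v|^2dx=-\int\Sigma_t:\na v\,dx-\frac12\int\rho_t|v|^2dx
=-\int(\partial_t\Sigma_{ik}+u_k\partial_j\Sigma_{ij})\,\partial_kv_i\,dx .
\]
The matrix $B_{ik}=\partial_j(u_j\Sigma_{ik}-u_k\Sigma_{ij})$ lies in $L^2$, and $\partial_kB_{ik}=0$ by antisymmetry in $j,k$. Hence $\int B:\na v\,dx=0$. Adding $B_{ik}$ inside the last bracket gives \eqref{hoffid}.
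\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

Suppose that $T^*<\infty$ and that, contrary to \eqref{critP},
\begin{equation}\label{M}
0\le\rho\le M,\qquad 0\le P\le M\qquad\text{in }\R^3\times[0,T^*).
\end{equation}
Below, $c$ and $C$ are positive constants that do not depend on $t<T^*$. By \eqref{weight} and \eqref{M},
\begin{equation}\label{w}
c\le w\le1,\qquad \dot w\le-wQ+Cw|\dv u| .
\end{equation}

\begin{lemma}\label{first}
Under \eqref{M},
\[
\operatorname*{ess\,sup}_{0<t<T^*}\big(\|\sqrt\rho\dot u\|_2^2+\|\na u\|_2^2\big)+\int_0^{T^*}\|\na\dot u\|_2^2\,dt\le C .
\]
\end{lemma}

\begin{proof}
By \eqref{rules}, $\dot\Sigma=\mathbb S(\na\dot u)-\mathbb S((\na u)^2)-\dot PI$. By the pressure equation and \eqref{M}, the bracket in \eqref{hoffid} therefore differs from $\mathbb S(\na\dot u)$ by at most $C(|\na u|^2+|\na u|)$. So \eqref{coer} and Young's inequality give
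\begin{equation}\label{e1}
\frac d{dt}\int\rho|\dot u|^2dx+\mu\|\na\dot u\|_2^2\le C_1\big(\|\na u\|_4^4+\|\na u\|_2^2\big).
\end{equation}

Next, $\dot Q=2S:(\na\dot u-(\na u)^2)$ by \eqref{alg} and \eqref{rules}. Together with \eqref{w}, this yields
\[
D_t(wQ)+wQ\dv u\le-wQ^2+C|\na u|^3+C|\na u||\na\dot u| .
\]
We integrate this using \eqref{transport}. By \eqref{alg} and \eqref{cz},
\[
\int wQ^2dx\ge c\|S\|_4^4\ge c\|\na u\|_4^4 .
\]
Since also $\|\na u\|_3^3\le\|\na u\|_2\|\na u\|_4^2$, Young's inequality gives a constant $c_1>0$ such that, for every $\varepsilon>0$,
\begin{equation}\label{e2}
\frac d{dt}\int wQ\,dx+c_1\|\na u\|_4^4\le\varepsilon\|\na\dot u\|_2^2+C_\varepsilon\|\na u\|_2^2 .
\end{equation}

Take $K=C_1/c_1$ and $\varepsilon=\mu/(2K)$, and put
\[
\mathcal E=\int\big(\rho|\dot u|^2+KwQ\big)dx .
\]
By \eqref{coer} and \eqref{w}, $\|\na u\|_2^2\le C\mathcal E$. Adding $K$ times \eqref{e2} to \eqref{e1} cancels the quartic term and leaves
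\[
\mathcal E'+\frac\mu2\|\na\dot u\|_2^2\le C\|\na u\|_2^2\le C\mathcal E .
\]
The lemma follows from Gronwall's inequality.
\end{proof}

\begin{lemma}\label{second}
Under \eqref{M}, for $p=2$ and $p=q$,
\[
\sup_{0\le t<T^*}\|(\na\rho,\na P)\|_p\le C .
\]
\end{lemma}

\begin{proof}
Put $a(t)=1+\|\na\dot u\|_2$. Lemma \ref{first}, \eqref{M} and Sobolev's inequality show that $a\in L^2(0,T^*)$ and
\begin{equation}\label{acc}
\|\rho\dot u\|_r\le Ca\qquad(2\le r\le6).
\end{equation}

Differentiating the first and third equations of \eqref{ns} gives
\begin{align*}
D_t\na\rho&=-(\na u)^{\tr}\na\rho-(\dv u)\na\rho-\rho\na\dv u,\\
D_t\na P&=-(\na u)^{\tr}\na P-\gamma(\dv u)\na P-\gamma P\na\dv u+(\gamma-1)\na Q .
\end{align*}
The right sides lie in $L^1(0,T;L^p)$ for each $T<T^*$. Let $Z=|\na\rho|^2+|\na P|^2$. Only the symmetric part $\mathfrak D(u)$ of $\na u$ contributes to the stretching terms in $\dot Z$. By \eqref{alg} and the definition of $S$,
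\[
|\mathfrak D(u)|\le C\big(\sqrt Q+|\dv u|\big),\qquad |\na Q|\le C\sqrt Q\,|\na^2u| .
\]
Therefore
\begin{align*}
\dot Z&\le C\big(\sqrt Q+|\dv u|\big)Z+C\big(1+\sqrt Q\big)\sqrt Z\,|\na^2u|\\
&\le QZ+C(1+|\dv u|)Z+C|\na^2u|^2 .
\end{align*}
By \eqref{w}, the weight cancels the term $QZ$:
\begin{equation}\label{wZ}
D_t(wZ)\le C(1+|\dv u|)\,wZ+C|\na^2u|^2 .
\end{equation}

Set $Y_p=1+\int(wZ)^{p/2}dx$. The momentum equation, \eqref{cz} and \eqref{acc} give
\begin{equation}\label{hess}
\|\na^2u\|_p\le C\big(\|\rho\dot u\|_p+\|\na P\|_p\big)\le CaY_p^{1/p}.
\end{equation}
Multiply \eqref{wZ} by $(wZ)^{p/2-1}$ and integrate. By \eqref{transport}, H\"older's inequality and \eqref{hess},
\begin{equation}\label{Y}
Y_p'\le C(1+\|\dv u\|_\infty)Y_p+CY_p^{1-2/p}\|\na^2u\|_p^2\le C\big(a^2+\|\dv u\|_\infty\big)Y_p .
\end{equation}

It remains to bound $\dv u$. The effective viscous flux $G=(2\mu+\lambda)\dv u-P$ satisfies $\Delta G=\dv(\rho\dot u)$ and $\na G\in L^2$. Hence $\|\na G\|_6\le C\|\rho\dot u\|_6\le Ca$. On every unit ball $B$ we have $\|G\|_{L^2(B)}\le C$, by Lemma \ref{first} and \eqref{M}. Morrey's inequality on $B$ gives $|G|\le Ca$, and thus
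\begin{equation}\label{div}
\|\dv u\|_\infty\le Ca .
\end{equation}
So $Y_p'\le Ca^2Y_p$, and Gronwall's inequality bounds $Y_p$. Since $w\ge c$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The mass $\int\rho\,dx$ is conserved. By Lemma \ref{first} and \eqref{M},
\[
\frac d{dt}\int P\,dx=(\gamma-1)\int(Q-P\dv u)\,dx\le C+C\int P\,dx .
\]
So $\rho$ and $P$ are bounded in $L^1\cap L^\infty$. Combining this with Lemmas \ref{first} and \ref{second} and the first inequality in \eqref{hess}, we find that for almost every $t<T^*$
\begin{equation}\label{all}
\|(\rho,P)\|_{L^1\cap H^1\cap W^{1,q}}+\|\na u\|_{H^1}+\|\sqrt\rho\dot u\|_2\le C .
\end{equation}
At almost every time $t_0$, the momentum equation is the compatibility condition \eqref{comp} with $g=-\sqrt\rho\dot u(t_0)$. By \eqref{all} and Lemma \ref{local}, the solution starting from $(\rho,u,P)(t_0)$ exists for a time $T_1$ independent of $t_0$. By uniqueness it continues the given solution. Choosing $t_0>T^*-T_1$ contradicts the maximality of $T^*$. This proves \eqref{critP}, and hence \eqref{critT}.

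Finally, let $2\mu+3\lambda>0$ and suppose only that $P$ is bounded. Then \eqref{w} still holds, and $Q\ge(\lambda+\frac23\mu)(\dv u)^2$. Hence
\[
D_t(w\rho)\le(C|\dv u|-Q)\,w\rho\le Cw\rho .
\]
Integration along particle paths shows that $\rho$ is bounded, which contradicts \eqref{critP}.
\end{proof}

\section{Proof of Theorem \ref{other}}\label{s4}

As in \cite{HX}, the statement presupposes the local theory in each setting, that is, Lemma \ref{local} with the norms of the corresponding class (cf.\ \cite{CK}). We show that these norms stay bounded under \eqref{M}.

Lemma \ref{ell} holds on $\mathbb T^3$ by the periodic multiplier theorem. It holds for $v\in H_0^1(\Omega)$ by the $L^p$ theory of the Lam\'e system \cite[Proposition 2.1]{SWZ1}.

The proof of Lemma \ref{hoff} is unchanged in (I) when $\tilde\rho=0$. In all other cases $\dot u\in L^2(0,T;H^1)$; for $\tilde\rho>0$ this is because $\rho\ge\tilde\rho/2$ outside a ball. The same proof then applies, with $\rho_t\in C([0,T];L^2)$ paired against $|\dot u|^2\in L^1(0,T;L^2)$. In (II) no boundary terms arise, since $u$ and $\dot u$ vanish on $\partial\Omega$.

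Thus Lemma \ref{first} holds in all three settings, and so does the last paragraph of Section \ref{s3}. It remains to check \eqref{acc}, \eqref{div} and the undifferentiated norms in \eqref{all}.

\medskip
\emph{Case (I).} The proof of Lemma \ref{second} is unchanged. It follows as before that $\|\na u\|_{H^1}\le C$, so $u$ is bounded, and \eqref{ns} gives
\[
\|(\rho_t,P_t)\|_2\le C\big(\|u\|_\infty\|(\na\rho,\na P)\|_2+\|\na u\|_2+\|\na u\|_4^2\big)\le C .
\]
Hence $(\rho-\tilde\rho,P-\tilde P)$ is bounded in $L^2\cap L^\infty$. If $\tilde\rho=0$, the mass is conserved.

\medskip
\emph{Case (II).} The bounds on the undifferentiated norms follow from \eqref{M} and Poincar\'e's inequality. The derivation of \eqref{acc}--\eqref{Y} is unchanged. Only \eqref{div} needs another argument, because $G$ satisfies no boundary condition.

Following \cite{SWZ1}, write $u=U+V$, where $U,V\in H_0^1$ solve
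\[
\dv\mathbb S(\na U)=\rho\dot u,\qquad \dv\mathbb S(\na V)=\na P .
\]
By \eqref{cz} and \eqref{acc}, $\|\na U\|_\infty\le C\|U\|_{W^{2,6}}\le Ca$ and $\|\na^2V\|_q\le C\|\na P\|_q$. Proposition 2.2 and Lemma 2.3 of \cite{SWZ1} state that
\[
\|\na V\|_{BMO}\le C\|P\|_\infty,\qquad
\|f\|_\infty\le C\big(1+\|f\|_{BMO}\log(e+\|\na f\|_q)\big)\quad\text{for }f\in W^{1,q}(\Omega),
\]
where the $BMO$ norm includes the $L^2$ norm. Taking $f=\na V$, we get
\[
\|\dv u\|_\infty\le C(a+\log Y_q).
\]
Now \eqref{Y} gives $(\log Y_q)'\le C(a^2+\log Y_q)$, so $Y_q$ is bounded. Therefore \eqref{div} holds, and Lemma \ref{second} follows.

\medskip
\emph{Case (III).} Since $\rho\le M$ and $\int\rho\,dx=\int\rho_0\,dx>0$, the Poincar\'e-Sobolev inequality gives
\[
\|f\|_6\le C\Big(\|\na f\|_2+\Big|\int\rho f\,dx\Big|\Big).
\]
The momentum equation shows that $\int\rho\dot u\,dx=0$ and that $\int\rho u\,dx$ is constant. Taking $f=\dot u$ gives \eqref{acc}, and taking $f=u$ bounds $\|u\|_6$. The rest of Section \ref{s3}, including the proof of \eqref{div}, is unchanged.

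\medskip
In each case the solution can be restarted near $T^*$ as in Section \ref{s3}. This proves Theorem \ref{other}. \qed

\end{document}
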